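\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cn}{c_{\mathrm{nod}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dt}{\frac{\mathrm{d}}{\mathrm{d}t}\Big\vert_{t=0}}
\newcommand{\dtt}{\frac{\mathrm{d}^2}{\mathrm{d}t^2}\Big\vert_{t=0}}

\title[Axial symmetry of nodal solutions of Choquard equations]{Axial symmetry of least energy nodal solutions of Choquard equations}
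\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least energy sign-changing solutions of the Choquard equation
$$
-\Delta u+u=\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^{p-2}u\qquad\text{in }\R^N,
$$
where $I_\alpha$ is the Riesz potential of order $\alpha\in(0,N)$ and $\frac{N-2}{N+\alpha}<\frac1p\le\frac12$. Ghimenti and Van Schaftingen asked whether these solutions are axially symmetric. We prove that they are, for all $\alpha$ and $p$ when $N=2$ or $N\ge4$, and for $\alpha\le 2$ when $N=3$. This includes the Choquard--Pekar equation; the case $N=3$, $2<\alpha<3$ is not covered. When $N\ge4$, every nodal solution of Morse index two is axially symmetric. When $N=1$, least energy nodal solutions are odd. The main tools are a weighted embedding and an expansion of the Riesz energy into weighted squares around a line.
\end{abstract}

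\maketitle

\section{Introduction and main results}

This paper concerns the shape of the sign-changing solutions of the Choquard equation
\begin{equation}\tag{$\mathcal{C}$}\label{eqC}
-\Delta u+u=\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^{p-2}u\qquad\text{in }\R^N.
\end{equation}
Here $N\ge1$, the Riesz potential of order $\alpha\in(0,N)$ is
\[
I_\alpha(x)=\frac{A_\alpha}{\abs{x}^{N-\alpha}},\qquad
A_\alpha=\frac{\Gamma(\frac{N-\alpha}{2})}{\Gamma(\frac\alpha2)\pi^{N/2}2^\alpha},
\]
and throughout the paper the exponent satisfies
\begin{equation}\label{eqRange}
\frac{N-2}{N+\alpha}<\frac1p\le\frac12,\qquad 0<p<+\infty .
\end{equation}

The choice $N=3$, $\alpha=p=2$ gives the Choquard--Pekar, or Schr\"odinger--Newton, equation. It models polarons and self-gravitating quantum matter; see \cite{Lieb} and the survey \cite{MV17}.

Much is known about positive solutions. Their radial symmetry is obtained by rearrangement, polarization or moving planes \cite{Lieb,MZ,MV13}, and their uniqueness and nondegeneracy are the subject of the recent works \cite{FLZ,XZZ}.

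Solutions of \eqref{eqC} are the critical points in $H^1(\R^N)$ of the functional
\[
J(u)=\frac12\int_{\R^N}\abs{\nabla u}^2+\abs u^2-\frac1{2p}\int_{\R^N}\bigl(I_\alpha\ast\abs u^p\bigr)\abs u^p .
\]
Those that change sign belong to the \emph{Nehari nodal set}
\[
\M=\bigl\{u\in H^1(\R^N)\;\big\vert\; u^\pm\ne0\text{ and }\langle J'(u),u^\pm\rangle=0\bigr\},
\]
where $u^+=\max(u,0)$ and $u^-=\min(u,0)$. Under the condition \eqref{eqRange}, the level $\cn=\inf_\M J$ is achieved by a solution. This was proved for $p>2$ by Ghimenti and Van Schaftingen \cite{GV}, and for $p=2$ by Ghimenti, Moroz and Van Schaftingen \cite{GMV}. The \emph{least energy nodal solutions} are thus the sign-changing solutions with $J(u)=\cn$.

Two problems were left open in \cite{GV}, after Theorem~2 there: are these solutions odd with respect to a hyperplane, and are they at least axially symmetric? The first is also Problem~1 of \cite{MV17}. Ruiz and Van Schaftingen \cite{RV} proved oddness, and hence axial symmetry, when $\alpha$ is close enough to $0$ or to $N$. Their method is perturbative. We know of no answer to either question away from these two limits, even for the Choquard--Pekar equation.

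Our main result answers the second question outside one range of parameters in dimension three. We call a function \emph{axially symmetric} if, for some line $L\subset\R^N$, it is invariant under all the isometries that fix $L$ pointwise.

\begin{theorem}\label{thmAxial}
Let $N\ge2$, $\alpha\in(0,N)$ and let $p$ satisfy \eqref{eqRange}. If $N=3$, assume that $\alpha\le2$. Then every least energy nodal solution of \eqref{eqC} is axially symmetric.
\end{theorem}

The conclusion cannot in general be improved to radial symmetry, in view of \cite{RV}. We prove nothing for $N=3$ and $2<\alpha<3$ (see Remark~\ref{remGap}).

Theorem~\ref{thmAxial} is a nonlocal analogue of the theorem of Bartsch, Weth and Willem \cite{BWW} for local equations on radial domains. Their proof uses polarization, which does not apply here. It sends $u^+$ and $u^-$ to opposite sides of a hyperplane, and so weakens the attraction that binds them together. The reflection method of Lopes and Mari\c s \cite{Lopes,LM,Maris} needs $I_\alpha$ to be reflection positive, that is, $\alpha\le2$. We adapt that method to the set $\M$ when $N\le3$. But \eqref{eqRange} forces $\alpha>N-4$, so that it is never available when $N\ge6$.

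For $N\ge4$ one step of our proof resembles the way in which Van Schaftingen and Xia \cite{VX} treat confining potentials. They write the nonlocal term as a square, bound it by a Lebesgue norm with a power weight, and embed the energy space into that weighted space. The same square makes the energy concave along the two-dimensional fibres that cross $\M$. In our problem no potential singles out a weight, and we use a power of the distance to an unknown line. We expand the Riesz energy around this line into a series of squares, each controlled by the weighted norm.

The expansion gives a sign to the sum of the second variations of $J$ along the conformal motions of the spheres centred on the line. The line is then chosen so that these motions are tangent to $\M$. Summing second variations over conformal fields is an idea of Lawson and Simons \cite{LS} and of Xin \cite{Xin}. Making test functions admissible by a topological choice of centre goes back at least to Hersch \cite{Hersch}.

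\medskip

This argument uses only second-order information, so it applies beyond minimizers. The \emph{Morse index} of a solution $u$ is the largest dimension of a subspace of $H^1(\R^N)$ on which $J''(u)$ is negative definite. It is at least two when $u$ changes sign.

\begin{theorem}\label{thmMorse}
Let $N\ge4$, $\alpha\in(0,N)$ and let $p$ satisfy \eqref{eqRange}. Then every sign-changing solution of \eqref{eqC} with Morse index two is axially symmetric.
\end{theorem}

For local equations, Pacella and Weth \cite{PW} derived symmetry from a bound on the Morse index by rotating planes. That technique relies on a positivity property which the linearization of \eqref{eqC} loses when $u$ changes sign.

\medskip

Our last result settles the question of oddness on the real line.

\begin{theorem}\label{thmOdd}
Let $N=1$, $\alpha\in(0,1)$ and $p\ge2$. Then every least energy nodal solution of \eqref{eqC} is odd with respect to some point.
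\end{theorem}

Oddness for all $\alpha$ remains open when $N\ge2$.

\medskip

Section~\ref{secRiesz} contains the weighted embedding and the inequality for the Riesz energy. Section~\ref{secNehari} collects the properties of $\M$ that we need. We treat the dimensions $N\ge4$ in Section~\ref{secHigh} and the dimensions $N\le3$ in Section~\ref{secLow}.

\section{Weighted embedding and variations of the Riesz energy}\label{secRiesz}

We write $\norm u^2=\int_{\R^N}\abs{\nabla u}^2+\abs u^2$ and $\lambda=N-\alpha$, and we set
\[
\G(f,g)=\int_{\R^N}(I_\alpha\ast f)\,g=\int_{\R^N}(I_{\alpha/2}\ast f)(I_{\alpha/2}\ast g),\qquad \G(f)=\G(f,f).
\]
This form is positive definite, and it is continuous on $L^{2N/(N+\alpha)}(\R^N)$ by the Hardy--Littlewood--Sobolev inequality \cite{LL}. By \eqref{eqRange}, this space contains $\abs u^p$ whenever $u\in H^1(\R^N)$.

In the rest of this section $N\ge4$ and $n=N-2\ge2$. We fix a line $L=b+\R\nu$, with $\abs\nu=1$ and $b\in\nu^\perp$, and we use the cylindrical coordinates
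\[
x=b+z\nu+r\omega,\qquad z\in\R,\quad r>0,\quad\omega\in\Sph^n\subset\nu^\perp .
\]
The coordinates of a second point $x'$ carry primes, and $s=\omega\cdot\omega'$. We denote by $\nabla^\top u=r^{-1}\nabla_\omega u$ the angular part of the gradient.

\begin{proposition}\label{propEmbedding}
There exists $C>0$ such that for every $u\in H^1(\R^N)$,
\[
\int_{\R^N}r^{-\lambda/2}\abs u^p\le C\norm u^p .
\]
\end{proposition}

\begin{proof}
By \eqref{eqRange} we have $\lambda<4$ and $q=\frac{4p-2\lambda}{4-\lambda}\in[2,\frac{2N}{N-2})$. H\"older's inequality gives
\[
\int_{\R^N}r^{-\lambda/2}\abs u^p\le\Bigl(\int_{\R^N}\frac{\abs u^2}{r^2}\Bigr)^{\frac\lambda4}\Bigl(\int_{\R^N}\abs u^q\Bigr)^{1-\frac\lambda4}.
\]
We bound the first factor by Hardy's inequality in the hyperplanes orthogonal to $L$, whose dimension is $N-1\ge3$, and the second by Sobolev's inequality.
\end{proof}

For a unit vector $a\in\nu^\perp$ and $t\in\R$, we set
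\[
\kappa_t(\omega)=\frac1{\cosh t+(a\cdot\omega)\sinh t},\qquad
\phi_t(\omega)=\kappa_t(\omega)\Bigl(\omega+\bigl((\cosh t-1)\,a\cdot\omega+\sinh t\bigr)a\Bigr).
\]
The maps $\phi_t$ form the flow of the field $a-(a\cdot\omega)\omega$ on $\Sph^n$. They are M\"obius transformations with conformal factor $\kappa_t$, and
\begin{equation}\label{eqMobius}
1-\phi_t(\omega)\cdot\phi_t(\omega')=P_t\,(1-s),\qquad\text{where }P_t=\kappa_t(\omega)\kappa_t(\omega').
\end{equation}
We extend $\phi_t$ to $\R^N$ by keeping $z$ and $r$ fixed. Then
\[
\abs{\phi_t(x)-\phi_t(x')}^2=\abs{x-x'}^2\bigl(1+(P_t-1)\vartheta\bigr),\qquad
\vartheta=\frac{2rr'(1-s)}{\abs{x-x'}^2}\in[0,1],
\]
so that $\phi_t$ is bi-Lipschitz. For a function $f$ on $\R^N$ we write $f_t^a=f\circ\phi_{-t}$, or simply $f_t$. For $u\in H^1(\R^N)$ and $f,g\in L^{2N/(N+\alpha)}(\R^N)$, a change of variables gives
\begin{align}
\norm{u_t}^2&=\int_{\R^N}\kappa_t^n\bigl(\abs{\nabla u}^2-\abs{\nabla^\top u}^2+\abs u^2\bigr)+\kappa_t^{n-2}\abs{\nabla^\top u}^2,\label{eqNormt}\\
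\G(f_t,g_t)&=\iint I_\alpha(x-x')\,P_t^n\bigl(1+(P_t-1)\vartheta\bigr)^{-\lambda/2}f(x)g(x')\dif x\dif x'.\label{eqGt}
\end{align}
The factors that depend on $t$ are bounded together with all their $t$-derivatives, locally uniformly in $t$. Both quantities are therefore smooth in $t$ and can be differentiated under the integral sign.

From now on, $\sum_a$ denotes the sum over the $n+1$ vectors of an orthonormal basis of $\nu^\perp$. At $t=0$ we have
\begin{equation}\label{eqKappa}
\dot\kappa=-a\cdot\omega,\qquad\ddot\kappa=2(a\cdot\omega)^2-1 .
\end{equation}
The second derivatives of $\kappa_t^m$ at $t=0$ thus add up to $m(m-n)$, and \eqref{eqNormt} yields
\begin{equation}\label{eqTraceLocal}
\sum_a\dtt\norm{u^a_t}^2=-2(n-2)\int_{\R^N}\abs{\nabla^\top u}^2\le0 .
\end{equation}
The corresponding sum for the Riesz energy has the opposite sign.

\begin{proposition}\label{propTrace}
Let $N\ge4$ and $f\in L^{2N/(N+\alpha)}(\R^N)$. If $\int_{\R^N}r^{-\lambda/2}\abs f<+\infty$, then
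\[
\sum_a\dtt\G(f_t^a)\ge0,
\]
and equality implies that $f$ depends only on $z$ and $r$.
\end{proposition}

\begin{proof}
We put $S^2=(z-z')^2+(r+r')^2$, so that $\abs{x-x'}^2=S^2-2rr'(1+s)$. For $\varepsilon\in(0,1]$ we define
\[
F_\varepsilon(s)=A_\alpha\bigl(S^2-2\varepsilon rr'(1+s)\bigr)^{-\lambda/2},
\]
where $z,z',r,r'$ are regarded as parameters. Thus $F_1(s)=I_\alpha(x-x')$.

\medbreak
\noindent\textbf{Step 1.} \emph{The sum in the statement equals $2\iint(\mathcal LF_1)(s)f(x)f(x')\dif x\dif x'$, where}
\[
\mathcal LF=(1+s)(1-s)^2F''-(1-s)\bigl((2n+1)(1+s)-n\bigr)F'+n^2sF .
\]

By \eqref{eqMobius}, the kernel in \eqref{eqGt} is $E(P_t)$, with $E(P)=P^nF_1(1-P(1-s))$. By \eqref{eqKappa} we have, at $t=0$,
\[
\sum_a\dot P^2=2(1+s),\qquad\sum_a\ddot P=2(1+s)-2n .
\]
The second derivatives of the kernel therefore add up to $2(1+s)(E''(1)+E'(1))-2nE'(1)$. This is $2\mathcal LF_1$, because
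\[
E'(1)=nF_1-(1-s)F_1',\qquad E''(1)+E'(1)=n^2F_1-(2n+1)(1-s)F_1'+(1-s)^2F_1''.
\]

\medbreak
\noindent\textbf{Step 2.} \emph{Let $v=1+s$, and let $\mathcal Y_k$ be a real orthonormal basis of the spherical harmonics of degree $k$ on $\Sph^n$. For every integer $j\ge0$ there are numbers $\mu_{j,k}>0$ such that}
\begin{equation}\label{eqAngular}
\mathcal L(v^j)=\sum_{k=1}^{j+1}\mu_{j,k}\sum_{Y\in\mathcal Y_k}Y(\omega)Y(\omega').
\end{equation}

The definition of $\mathcal L$ gives
\[
\mathcal L(v^j)=(n+j)^2v^{j+1}-\bigl((n+j)(n+2j)+2j(n+j-1)\bigr)v^j+2j(n+2j-2)v^{j-1}.
\]
The Laplace--Beltrami operator acts on functions of $s$ by $\Delta_\omega F=(1-s^2)F''-nsF'$, so that
\[
\Delta_\omega v^j=-j(n+j-1)v^j+j(n+2j-2)v^{j-1}.
\]
Applying this formula twice and comparing coefficients, we obtain the identity
\begin{equation}\label{eqIdentity}
\mathcal L(v^j)=\frac{\bigl(2\Delta_\omega^2-(n-2)(n+j)\Delta_\omega\bigr)v^{j+1}}{(j+1)(n+2j)} .
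\end{equation}

By the Funk--Hecke formula, $v^{j+1}=\sum_{k=0}^{j+1}\gamma_{k}\sum_{Y\in\mathcal Y_k}Y(\omega)Y(\omega')$, where for any $Y\in\mathcal Y_k$
\[
\gamma_k=\iint v^{j+1}Y(\omega)Y(\omega')\dif\omega\dif\omega'
=\sum_{m=0}^{j+1}\binom{j+1}m\Bigl\lvert\int_{\Sph^n}\omega^{\otimes m}\,Y(\omega)\dif\omega\Bigr\rvert^2 .
\]
The term $m=k$ is positive, since $Y$ is a homogeneous polynomial of degree $k$ and is not orthogonal to itself. With $\Lambda_k=k(k+n-1)$, the identity \eqref{eqIdentity} now gives \eqref{eqAngular} with
\[
\mu_{j,k}=\frac{\Lambda_k\bigl(2\Lambda_k+(n-2)(n+j)\bigr)}{(j+1)(n+2j)}\,\gamma_k .
\]
This number vanishes for $k=0$. It is positive for $1\le k\le j+1$ because $n\ge2$.

\medbreak
\noindent\textbf{Step 3.} \emph{Let $K_j=(2rr')^jS^{-\lambda-2j}$. If $g$ is real, $g\ne0$ and $r^{-\lambda/2}g\in L^1(\R\times(0,+\infty))$, then}
\[
\mathcal K_j(g):=\iint K_j\,g(z,r)g(z',r')\dif z\dif r\dif z'\dif r'>0 .
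\]

Let $\beta=j+\frac\lambda2$ and $\zeta=r+r'-i(z-z')$, so that $S^2=\zeta\bar\zeta$. We multiply the formula $\Gamma(\beta)\zeta^{-\beta}=\int_0^\infty\sigma^{\beta-1}e^{-\sigma\zeta}\dif\sigma$ by its conjugate and get
\[
\mathcal K_j(g)=\frac{2^j}{\Gamma(\beta)^2}\int_0^\infty\!\!\int_0^\infty(\sigma\sigma')^{\beta-1}
\Bigl\lvert\iint r^je^{-(\sigma+\sigma')r+i(\sigma-\sigma')z}g(z,r)\dif z\dif r\Bigr\rvert^2\dif\sigma\dif\sigma'.
\]
Fubini's theorem applies since $(rr')^j(r+r')^{-2\beta}\le(rr')^{-\lambda/2}$. Suppose that $\mathcal K_j(g)=0$. Then for every $\xi\in\R$ the Laplace transform of $r\mapsto r^j\int_\R e^{i\xi z}g(z,r)\dif z$ vanishes on $(\abs\xi,+\infty)$. The Laplace and Fourier transforms are injective, so $g=0$.

\medbreak
\noindent\textbf{Step 4.} \emph{Summation.}

The binomial series gives
\[
F_\varepsilon=\sum_{j=0}^\infty c_j\varepsilon^jK_j\,v^j,\qquad c_j=A_\alpha\frac{\Gamma(j+\frac\lambda2)}{\Gamma(\frac\lambda2)\,j!}>0 .
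\]
Since $S^2\ge4rr'$, we have $K_j\le2^{-j}(rr')^{-\lambda/2}$. Moreover $\abs{\mathcal L(v^j)}\le C(1+j)^22^j$, and $c_j$ grows at most polynomially. For $\varepsilon<1$, the weighted assumption on $f$ thus allows us to apply $\mathcal L$ and to integrate term by term. Setting $g_Y(z,r)=r^n\int_{\Sph^n}fY\dif\omega$, we obtain from Step~2
\begin{equation}\label{eqSeries}
\iint(\mathcal LF_\varepsilon)f(x)f(x')\dif x\dif x'=\sum_{j=0}^\infty c_j\varepsilon^j\sum_{k=1}^{j+1}\mu_{j,k}\sum_{Y\in\mathcal Y_k}\mathcal K_j(g_Y).
\end{equation}
All the terms are nonnegative by Step~3.

We have $S^2-2\varepsilon rr'(1+s)\ge\abs{x-x'}^2\ge2rr'(1-s)$. Hence $(1-s)^m\abs{F_\varepsilon^{(m)}}\le CI_\alpha(x-x')$ for $m=0,1,2$, and so $\abs{\mathcal LF_\varepsilon}\le CI_\alpha(x-x')$ uniformly in $\varepsilon$. By dominated convergence on the left and monotone convergence on the right, \eqref{eqSeries} holds for $\varepsilon=1$. Together with Step~1, this proves the inequality. In the case of equality, Step~3 shows that $g_Y=0$ for every $Y$ of degree $k\ge1$, so $f$ does not depend on $\omega$.
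\end{proof}

\section{The Nehari nodal set}\label{secNehari}

In this section $N\ge1$. We first recall from \cite[Proposition 4.1]{MV13} that every solution $u\in H^1(\R^N)$ of \eqref{eqC} belongs to $L^1(\R^N)\cap C^2(\R^N)\cap W^{2,q}(\R^N)$ for all $q\in(1,+\infty)$. In particular, $u$ and $I_\alpha\ast\abs u^p$ are bounded, continuous and tend to $0$ at infinity.

The following concavity property is the one used in \cite[Lemma 4.1]{VX} and, before that, in \cite{GV}.

\begin{lemma}\label{lemConcave}
Let $f_1,\dots,f_m\in L^{2N/(N+\alpha)}(\R^N)$ be linearly independent and let $d_1,\dots,d_m>0$. The function
\[
\tau\in[0,+\infty)^m\longmapsto\frac12\sum_{i=1}^md_i\tau_i^{2/p}-\frac1{2p}\G\Bigl(\sum_{i=1}^m\tau_if_i\Bigr)
\]
is strictly concave and has a unique maximum point. Its Hessian is negative definite on $(0,+\infty)^m$.
\end{lemma}

\begin{proof}
The first term is concave and grows at most linearly, since $p\ge2$. The second is a negative definite quadratic form.
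\end{proof}

For $v\in H^1(\R^N)$ with $v^\pm\ne0$ and for $\tau=(\tau_+,\tau_-)\in[0,+\infty)^2$, we set
\[
v[\tau]=\tau_+^{1/p}v^++\tau_-^{1/p}v^-,\qquad\Phi_v(\tau)=J(v[\tau]).
\]
Lemma~\ref{lemConcave} applies to $\Phi_v$, and on $(0,+\infty)^2$ we have
\begin{equation}\label{eqGradPhi}
p\,\tau_\pm\,\partial_{\tau_\pm}\Phi_v(\tau)=\langle J'(v[\tau]),v[\tau]^\pm\rangle .
\end{equation}
Thus $v\in\M$ if and only if $\mathbf 1=(1,1)$ is the maximum point of $\Phi_v$.

\begin{lemma}\label{lemMinimax}
If $v\in H^1(\R^N)$ and $v^\pm\ne0$, then $\max\Phi_v\ge\cn$.
\end{lemma}

\begin{proof}
If the maximum point $\tau$ lies in $(0,+\infty)^2$, then $v[\tau]\in\M$ and we are done. This is always the case when $p>2$, because $\tau_\pm^{2/p}$ has infinite slope at $0$.

Let $p=2$ and let the maximum point lie on the boundary. It is not the origin, so after multiplying $v$ by a nonzero constant we may assume that it is $(1,0)$. Put $d(w)=\norm w^2-\G(\abs{v^+}^2,\abs w^2)$. Then $d(v^-)=2\partial_{\tau_-}\Phi_v(1,0)\le0$. If $w$ is supported in a ball $B$, the H\"older and Sobolev inequalities give
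\[
\G(\abs{v^+}^2,\abs w^2)\le C\,\bigl\lVert I_\alpha\ast\abs{v^+}^2\bigr\rVert_{L^{2N/\lambda}(B)}\norm w^2 .
\]
Hence $d(\chi v^-)>0$ for some smooth function $\chi\ge0$ with small support.

For $h\in[0,1]$, let $v_h=v^++(1-h+h\chi)v^-$, and let $h_0<1$ be the largest $h$ such that $d(v_h^-)=0$. The gradient of $\Phi_{v_{h_0}}$ vanishes at $(1,0)$, so that $\max\Phi_{v_{h_0}}=J(v^+)=\max\Phi_v$. For $h>h_0$ close to $h_0$, the maximum point of $\Phi_{v_h}$ is close to $(1,0)$. If it were on the axis $\tau_-=0$, it would be $(1,0)$, which is excluded by $d(v_h^-)>0$. It is therefore interior, and $\max\Phi_{v_h}\ge\cn$. We conclude by letting $h\searrow h_0$.
\end{proof}

The next proof is the perturbation argument of \cite[Section 4]{VX}. We repeat it because we also need it for $p=2$.

\begin{lemma}\label{lemCritical}
If $v\in\M$ and $J(v)=\cn$, then $v$ solves \eqref{eqC}.
\end{lemma}

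\begin{proof}
Suppose that $\langle J'(v),\varphi\rangle<0$ for some $\varphi\in H^1(\R^N)$. Choose $\delta\in(0,1)$ so small that, whenever $\abs{\tau-\mathbf 1}\le\delta$ and $0\le\varepsilon\le\delta$, the function $v[\tau]+\varepsilon\varphi$ changes sign and $\langle J'(v[\tau]+\varepsilon\varphi),\varphi\rangle<0$. Put $w_\tau=v[\tau]+(\delta-\abs{\tau-\mathbf 1})\varphi$.

The planar field with components $\langle J'(w_\tau),w_\tau^\pm\rangle/(p\tau_\pm)$ is continuous on the disc $\abs{\tau-\mathbf 1}\le\delta$. On the boundary it equals $\nabla\Phi_v$ by \eqref{eqGradPhi}, and it points strictly inwards by strict concavity. By Brouwer's theorem it vanishes at an interior point $\tau$. Then $w_\tau\in\M$ and $J(w_\tau)<\Phi_v(\tau)\le\cn$, a contradiction.
\end{proof}

\section{Axial symmetry in dimension four and higher}\label{secHigh}

Let $N\ge4$. We keep the notation of Section~\ref{secRiesz}, but we now let the line $L$ vary. We first choose it so that the deformations $u_t^a$ preserve both Nehari constraints to first order. The topological argument is that of the centre transversal theorem \cite{ZV}.

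\begin{lemma}\label{lemAxis}
Let $u\in H^1(\R^N)\setminus\{0\}$. Assume that for every line and every unit vector $a$ orthogonal to it,
\begin{equation}\label{eqFirst}
\dt J(u_t^a)=0 .
\end{equation}
Then there exists a line $L$ such that for every unit vector $a$ orthogonal to $L$,
\begin{equation}\label{eqBalanced}
\dt\bigl\langle J'(u_t^a),(u^a_t)^+\bigr\rangle=\dt\bigl\langle J'(u^a_t),(u^a_t)^-\bigr\rangle=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $(u_t)^\pm=(u^\pm)_t$ and $\langle J'(u_t),u_t^\pm\rangle=\norm{u_t^\pm}^2-\G(\abs{u_t}^p,\abs{u_t^\pm}^p)$. Put
\[
e(w)=n\bigl(\abs{\nabla w}^2+\abs w^2\bigr)-2\abs{\nabla^\top w}^2 .
\]
By \eqref{eqNormt}, \eqref{eqGt} and \eqref{eqKappa}, the two derivatives in \eqref{eqBalanced} are $a\cdot B_\pm(L)$, where
\[
B_\pm(L)=-\int_{\R^N}e(u^\pm)\,\omega+\iint I_\alpha(x-x')\bigl(n-\tfrac\lambda2\vartheta\bigr)(\omega+\omega')\abs{u(x)}^p\abs{u^\pm(x')}^p\dif x\dif x'.
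\]
These vectors lie in $\nu^\perp$ and do not depend on the orientation of $L$. They are continuous in $L$ by dominated convergence.

By \eqref{eqFirst}, the derivative of $\G(\abs{u_t}^p)$ at $t=0$ is $p$ times that of $\norm{u_t}^2$. Therefore
\[
B(L):=B_+(L)+B_-(L)=(p-1)\int_{\R^N}e(u)\,\omega .
\]
Since $n\ge2$, we have $n\abs u^2\le e(u)\le n(\abs{\nabla u}^2+\abs u^2)$. If $b\neq0$ and $\abs x\le\abs b/3$, then $b\cdot\omega\le-\abs b/2$. Hence there exists $R>0$, independent of $\nu$, such that for $\abs b=R$
\[
\frac{b\cdot B(L)}{(p-1)nR}\le-\frac12\int_{\abs x\le R/3}\abs u^2+\int_{\abs x>R/3}\bigl(\abs{\nabla u}^2+\abs u^2\bigr)<0 .
\]

The unoriented lines with $\abs b\le R$ form a compact manifold with boundary, of dimension $2(N-1)$. The pair $(B,B_+)$ is a continuous section of the vector bundle with fibre $\nu^\perp\times\nu^\perp$, whose rank is also $2(N-1)$. We compare it with the smooth section
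\[
L\longmapsto\bigl(-b,\;e_1-(e_1\cdot\nu)\nu\bigr),
\]
where $e_1\in\R^N$ is a fixed unit vector. The latter vanishes only at the line $\R e_1$, and this zero is nondegenerate. Along the linear homotopy between the two sections, the first component has a negative scalar product with $b$ when $\abs b=R$, so no zero appears on the boundary.

The number of zeros modulo $2$ of a smooth transversal section is invariant under such homotopies \cite[Chapter 5]{Hirsch}. If $(B,B_+)$ had no zero, a close smooth approximation would have none either, contradicting this invariance. Hence $B_+(L)=B_-(L)=0$ for some line $L$.
\end{proof}

\begin{proposition}\label{propCriterion}
Let $N\ge4$ and let $u\in H^1(\R^N)\setminus\{0\}$ be continuous. Assume that for every line and every unit vector $a$ orthogonal to it, \eqref{eqFirst} holds and \eqref{eqBalanced} implies
\begin{equation}\label{eqSecond}
\dtt J(u_t^a)\ge0 .
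\end{equation}
Then $u$ is axially symmetric.
\end{proposition}

\begin{proof}
Let $L$ be the line given by Lemma~\ref{lemAxis}. Summing \eqref{eqSecond} and using \eqref{eqTraceLocal}, we get
\[
0\le\sum_a\dtt J(u_t^a)\le-\frac1{2p}\sum_a\dtt\G\bigl(\abs{u_t^a}^p\bigr).
\]
By Proposition~\ref{propEmbedding}, we can apply Proposition~\ref{propTrace} to $f=\abs u^p$. The last sum is thus nonnegative, hence zero, and $\abs u$ depends only on $z$ and $r$. Since $u$ is continuous and $\Sph^n$ is connected, the same is true of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAxial} when $N\ge4$]
Let $u$ be a least energy nodal solution. Fix a line and a unit vector $a$ orthogonal to it, and set $F(t,\tau)=\Phi_{u_t}(\tau)$. By \eqref{eqNormt} and \eqref{eqGt}, the function $F$ is smooth near $(0,\mathbf 1)$. At that point $\nabla_\tau F=0$, and $\nabla^2_\tau F$ is invertible by Lemma~\ref{lemConcave}. The implicit function theorem gives a smooth curve $\tau(t)$ with $\tau(0)=\mathbf 1$ and $\nabla_\tau F(t,\tau(t))=0$, that is, $u_t[\tau(t)]\in\M$.

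The function $m(t)=F(t,\tau(t))$ therefore has a minimum at $t=0$, and $m'(t)=\partial_tF(t,\tau(t))$. The condition $m'(0)=0$ is \eqref{eqFirst}. If \eqref{eqBalanced} holds, then $\partial_t\nabla_\tau F(0,\mathbf 1)=0$ by \eqref{eqGradPhi}, and so $\partial_t^2F(0,\mathbf 1)=m''(0)\ge0$. This is \eqref{eqSecond}, and Proposition~\ref{propCriterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMorse}]
Since $p\ge2$, the functional $J$ is of class $C^2$ \cite[Section 3.1.1]{MV17}. Let $u$ be a sign-changing solution of Morse index two and let $Q=J''(u)$. By Lemma~\ref{lemConcave}, $Q$ is negative definite on the span of $u^+$ and $u^-$. Consequently
\begin{equation}\label{eqIndex}
Q(\psi,u^+)=Q(\psi,u^-)=0\quad\Longrightarrow\quad Q(\psi,\psi)\ge0 .
\end{equation}

The coefficient $(I_\alpha\ast\abs u^p)\abs u^{p-2}$ tends to $0$ at infinity. By Kato's inequality, $-\Delta\abs u+\frac12\abs u\le0$ outside a ball, and by comparison $\abs u+\abs{\Delta u}\le Ce^{-\abs x/2}$. Interior estimates on unit balls then give $(1+\abs x)(\abs{\nabla u}+\abs{D^2u})\in L^2(\R^N)$.

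Fix a line and a unit vector $a$ orthogonal to it. The generator $X=r(a-(a\cdot\omega)\omega)$ of $\phi_t$ is Lipschitz on $\R^N$, so $\psi=-X\cdot\nabla u$ belongs to $H^1(\R^N)$. The maps $w\mapsto w_t$ are bounded on $H^1(\R^N)$, locally uniformly in $t$, and by density they are strongly continuous in $t$. Hence $u_t-u=\int_0^t\psi_\sigma\dif\sigma=t\psi+o(t)$ in $H^1(\R^N)$. As $J'(u)=0$ and $u_t^\pm\to u^\pm$ in $H^1(\R^N)$, it follows that
\[
J(u_t)=J(u)+\tfrac{t^2}2Q(\psi,\psi)+o(t^2),\qquad\langle J'(u_t),u_t^\pm\rangle=t\,Q(\psi,u^\pm)+o(t).
\]
Thus \eqref{eqFirst} holds, and \eqref{eqBalanced} implies \eqref{eqSecond} by \eqref{eqIndex}. We conclude by Proposition~\ref{propCriterion}.
\end{proof}

\section{Symmetry in low dimensions}\label{secLow}

In this section $\alpha\le2$. We use the reflection positivity of the Riesz potential in the following form \cite{FL} (see also \cite{LM}). Let $H_1$ and $H_2$ be the two open half-spaces bounded by a hyperplane. Let $g\in L^{2N/(N+\alpha)}(\R^N)$, and let $g_i$ be the function that is even with respect to the hyperplane and equals $g$ on $H_i$. Then
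\begin{equation}\label{eqRP}
\G(g)\le\tfrac12\bigl(\G(g_1)+\G(g_2)\bigr).
\end{equation}
If $\alpha<2$, the inequality is strict unless $g$ is even.

Let $u$ be a least energy nodal solution and let $W=I_\alpha\ast\abs u^p$. We say that a hyperplane is \emph{balanced} if, for both signs and for $i=1,2$,
\begin{equation}\label{eqBisect}
d_{i,\pm}:=\int_{H_i}\abs{\nabla u^\pm}^2+\abs{u^\pm}^2=\int_{H_i}W\abs{u^\pm}^p>0 .
\end{equation}

\begin{lemma}\label{lemHyperplane}
Every two-dimensional linear subspace $E\subset\R^N$ contains the normal vector of a balanced hyperplane.
\end{lemma}

\begin{proof}
For $\xi=(\xi_0,\xi')$ in the unit sphere $\Sph^2$ of $\R\times E$, let $H_\xi=\{x\in\R^N\mid\xi_0+\xi'\cdot x>0\}$. We define
\[
d_\pm(\xi)=\int_{H_\xi}\abs{\nabla u^\pm}^2+\abs{u^\pm}^2,\qquad
q_\pm(\xi)=\frac1{d_\pm(\xi)}\int_{H_\xi}W\abs{u^\pm}^p,
\]
with $q_\pm(\xi)=0$ when $d_\pm(\xi)=0$. Both integrals are continuous in $\xi$. Since $u$ is bounded, H\"older's inequality and Sobolev's inequality on half-spaces give
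\[
q_\pm(\xi)\le C\,\norm W_{L^{2N/\lambda}(H_\xi\cap\{u^\pm\ne0\})}.
\]
The right-hand side is continuous and vanishes where $d_\pm$ does, so $q_\pm$ is continuous on $\Sph^2$.

By the Borsuk--Ulam theorem there exists $\xi$ with $q_\pm(\xi)=q_\pm(-\xi)$ for both signs. As $u\in\M$,
\[
d_\pm(\xi)q_\pm(\xi)+d_\pm(-\xi)q_\pm(-\xi)=d_\pm(\xi)+d_\pm(-\xi)>0 .
\]
Therefore $q_\pm(\xi)=q_\pm(-\xi)=1$. In particular the four numbers $d_\pm(\xi)$, $d_\pm(-\xi)$ are positive. Hence $\xi'\ne0$ and the hyperplane $\partial H_\xi$ is balanced.
\end{proof}

\begin{lemma}\label{lemEven}
The solution $u$ is even with respect to every balanced hyperplane.
\end{lemma}

\begin{proof}
Let $u_i\in H^1(\R^N)$ be the even function that equals $u$ on $H_i$. It changes sign by \eqref{eqBisect}. For $\tau_1,\tau_2\in[0,+\infty)^2$ we set
\[
\Psi(\tau_1,\tau_2)=\frac12\sum_{i,\pm}d_{i,\pm}\tau_{i,\pm}^{2/p}-\frac1{2p}\G\Bigl(\sum_{i,\pm}\tau_{i,\pm}\abs{u^\pm}^p\chi_{H_i}\Bigr),
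\]
where $\chi_{H_i}$ is the characteristic function of $H_i$. By \eqref{eqBisect}, the point $(\mathbf 1,\mathbf 1)$ is critical for $\Psi$. By Lemma~\ref{lemConcave} it is the only maximum point, and the maximum is $J(u)=\cn$.

Now let $\tau_i$ be the maximum point of $\Phi_{u_i}$. Lemma~\ref{lemMinimax} and \eqref{eqRP} give
\[
\cn\le\tfrac12\bigl(\Phi_{u_1}(\tau_1)+\Phi_{u_2}(\tau_2)\bigr)\le\Psi(\tau_1,\tau_2)\le\cn .
\]
It follows that $\tau_1=\tau_2=\mathbf 1$ and that $g=\abs u^p$ gives equality in \eqref{eqRP}. It also follows that $u_1\in\M$ and $J(u_1)=\cn$. By Lemma~\ref{lemCritical}, $u_1$ solves \eqref{eqC}. Let $W_1=I_\alpha\ast\abs{u_1}^p$.

If $\alpha<2$, the equality in \eqref{eqRP} gives $\abs{u_1}=\abs u$, and hence $W_1=W$. If $\alpha=2$, we subtract the equations for $u_1$ and $u$ and find that $W_1=W$ on the nonempty open set $H_1\cap\{u\ne0\}$; in this case we also have $-\Delta(W_1-W)=\abs{u_1}^p-\abs u^p$.

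In both cases $Z=(u_1-u,W_1-W)$ vanishes on a nonempty open set. It satisfies $\abs{\Delta Z}\le C\abs Z$ in $\R^N$, because $p\ge2$ and $u,u_1,W,W_1$ are bounded. The unique continuation theorem for this differential inequality, which holds for vector-valued functions \cite{Aronszajn}, shows that $Z=0$. Thus $u=u_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAxial} when $N\le3$]
If $N=2$, then $\alpha<2$. By Lemmas~\ref{lemHyperplane} and \ref{lemEven}, $u$ is even with respect to a line, which is the conclusion.

Let $N=3$ and $\alpha\le2$. The group $G$ of the isometries that leave $u$ invariant is closed. It is bounded because $u\in L^2(\R^3)\setminus\{0\}$. So $G$ is compact and fixes a point, and we may assume that $G\subset O(3)$.

Any finite set of directions is avoided by some plane $E$. By the same two lemmas, $G$ therefore contains infinitely many reflections. Hence the compact Lie group $G$ has positive dimension and contains a nontrivial one-parameter subgroup of $SO(3)$. Such a subgroup consists of all the rotations about some line, so $u$ is axially symmetric.
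\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOdd}]
After a translation, $u(0)=0$ and both $v_1=u\chi_{(0,+\infty)}$ and $v_2=u\chi_{(-\infty,0)}$ are nonzero. They belong to $H^1(\R)$, so that $\langle J'(u),v_i\rangle=0$. By Lemma~\ref{lemConcave}, the function $(\tau_1,\tau_2)\mapsto J(\tau_1^{1/p}v_1+\tau_2^{1/p}v_2)$ achieves its maximum $\cn$ only at $(1,1)$.

Let $w_i(x)=v_i(x)-v_i(-x)$, and choose $\tau_i>0$ such that $\langle J'(\tau_i^{1/p}w_i),w_i\rangle=0$. Since $w_i$ is odd, its positive and negative parts contribute equally to this identity. Hence $\tau_i^{1/p}w_i\in\M$, and \eqref{eqRP} gives
\[
\cn\le\tfrac12\bigl(J(\tau_1^{1/p}w_1)+J(\tau_2^{1/p}w_2)\bigr)\le J(\tau_1^{1/p}v_1+\tau_2^{1/p}v_2)\le\cn .
\]
So $\tau_1=\tau_2=1$, and $g=\abs u^p$ gives equality in \eqref{eqRP}. As $\alpha<2$, the function $\abs u$ is even, and so is $W\abs u^{p-2}$. The functions $u$ and $x\mapsto-u(-x)$ then solve the same linear equation $-y''+y=W\abs u^{p-2}y$, with the same Cauchy data at $0$. They coincide, and $u$ is odd.
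\end{proof}

\begin{remark}\label{remGap}
Neither argument applies when $N=3$ and $2<\alpha<3$. The inequality \eqref{eqRP} fails for $\alpha>2$, and for $n=1$ the sum in \eqref{eqTraceLocal} is nonnegative. In this range we know of no result beyond that of \cite{RV} for $\alpha$ close to $3$.
\end{remark}

\end{document}
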